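\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{ques}[dfn]{Question}
\newtheorem{clm}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\es}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\pow}{\mathcal P}
\newcommand{\her}{\mathcal H}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ll}{\mathcal L}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\crit}{\mathrm{crit}}
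\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\wfp}{\mathrm{wfp}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\pins}{\lhd}
\newcommand{\ins}{\unlhd}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\sats}{\models}
\newcommand{\done}[1]{\renewcommand{\qedsymbol}{$\Box$(#1)}}

\begin{document}
\title{Long Games and Ordinal Definability in Mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Schlutzenberg showed that every mouse modelling $\ZFC$ satisfies $V=\HOD_{\{X\}}$ for some $X\sub\om_1$, and asked whether $X$ can always be taken to be a real. We show that it cannot. Any $\ZFC$ mouse with a measurable above a Woodin limit of Woodins has an initial segment modelling $\ZFC$ in which every game of length $\om_1$ with payoff ordinal definable from a real is determined. In this segment, no wellorder of the reals is ordinal definable from a real.

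The segment is also a $\sigma$-closed generic extension of a proper inner model, and its $\om_3$ is inaccessible in its $\HOD$. A stronger hypothesis yields such mice with Woodin cardinals. In the other direction, a sufficiently self-iterable mouse satisfies $V=\HOD$ unless it has an inner model with a Woodin limit of Woodins.

\tableofcontents

\section{Introduction}\label{sec:intro}
G\"odel's $L$ satisfies $V=\HOD$, and by Kunen's uniqueness theorem \cite{kunen}, so does $L[U]$. A larger mouse $M$ is wellordered by a formula which refers to its extender sequence $\es^M$. Whether $M$ can recover $\es^M$ from the membership relation is a harder question. Steel proved that $M_n$ can, for $n\leq\om$, and Schlutzenberg extended this to further self-iterable mice in (\cite{mim}, \S5) and \cite{extmax}. Sometimes a parameter is needed, since $L[M_1^\#]$ satisfies $V\neq\HOD$. Answering a question of Steel recorded in \cite{mim}, Schlutzenberg later found a parameter which always works.

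\begin{fact}[Schlutzenberg; \cite{vhodx}, 1.1]\label{fact:param}
Let $M$ be a mouse modelling $\ZFC$. Then $\es^M$ is definable over the universe of $M$ from $M|\om_1^M$. Hence $M$ satisfies $V=\HOD_{\{X\}}$ for some $X\sub\om_1^M$.
\end{fact}

This leaves the question of whether a \emph{real} parameter always suffices. It is stated as open in \cite{vhodx}, and is the first question of \cite{odle}. Schindler and Steel \cite{sile} had raised the corresponding problem about wellorders of the reals for tame mice. Building on their work, Schlutzenberg proved in \cite{odle} that if $M\sats\ZFC$ is tame, then:
\begin{itemize}
\item[(i)] $\es^M$ is definable from a real, so $M\sats V=\HOD_x$ for some real $x$;
\item[(ii)] $\es^M\rest[\om_1^M,\OR^M)$ is definable without parameters;
\item[(iii)] $M$ has no proper ground via a strategically $\sigma$-closed forcing.
\end{itemize}
There are positive results for non-tame mice too. The minimal proper class mouse with a Woodin limit of Woodins satisfies $V=\HOD$ \cite{vhodx}, as do many other minimal mice, granted a fine structural hypothesis \cite{odle}.

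We show that (i), (ii) and (iii) all fail for mice in general.

\begin{thm*}[\ref{thm:main}]
Let $W$ be a mouse satisfying $\ZFC$ + ``there is a measurable cardinal above a Woodin limit of Woodin cardinals''. Then some $M\pins W$ satisfies $\ZFC$ and the following.
\begin{itemize}
\item[(a)] Every game on $\om$ of length $\om_1$, with payoff ordinal definable from a real, is determined.
\item[(b)] For each real $x$, only countably many reals are ordinal definable from $x$. So no wellorder of $\RR$ is ordinal definable from a real.
\item[(c)] The universe is obtained from an inner model by adding a Cohen subset of $\om_1$.
\item[(d)] $M|\om_1^M$ is not ordinal definable from any countable sequence of ordinals.
\end{itemize}
Moreover, $M$ is an elementary substructure of a proper class mouse.
\end{thm*}

Mice at the level of $W$ were constructed from large cardinals by Neeman \cite{nwlw}. By (d), the parameter in \ref{fact:param} cannot be replaced by a countable set of ordinals.

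It follows from \ref{fact:param} that every $\ZFC$ mouse is an $\om_3$-cc extension of its $\HOD$. The analysis of $\HOD$ in \cite{odle} accordingly starts at $\om_3$ in general, although for tame mice it starts at $\om_2$. In \S\ref{sec:hod} we show that this chain condition is optimal, and we refute (ii).

\begin{thm*}[\ref{thm:hod}, \ref{thm:tail}]
In the mouse $M$ above, for every real $x$, $\om_1$ and $\om_2$ are measurable in $\HOD_x$, and $\om_3$ is inaccessible in $\HOD_x$. One can also arrange that $\es^M\rest[\om_1^M,\OR^M)$ is not definable over the universe of $M$ from any real.
\end{thm*}

Our first example has no measurable cardinals. In \S\ref{sec:woodins} we show that this is not the source of the failure.

\begin{thm*}[\ref{thm:woodins}]
If $W$ has a proper class of Woodin limits of Woodins, then for each $n\leq\om$, the mouse $M$ of \ref{thm:main} can be taken to have exactly $n$ Woodin cardinals.
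\end{thm*}

Finally, \S\ref{sec:below} gives a partial converse. Under a weak form of $(\om_1+1)$-self-iterability, a mouse satisfies $V=\HOD$ unless its $\om_1$ is a Woodin limit of Woodins in an inner model (\ref{thm:dich}). We have not determined the least counterexample to (i) among all mice.

The source of our determinacy is Neeman's theorem on games ending at $\om_1$ in $L$ of the play \cite{nbook}. Woodin used such games to produce a model $L[A]$ in which all ordinal definable games of length $\om_1$ are determined; see (\cite{woodin}, 3.1) and (\cite{nbook}, Chapter 7). The simulation of strategies in \ref{lem:transfer} is his argument, which descends from that of Kechris and Solovay \cite{ks}. Our contribution is to obtain such a model as a level of a true mouse, to show that its theory is unchanged by adding a Cohen subset of $\om_1$, and to draw the consequences for $\es$. The closest earlier mouse construction we know is in (\cite{odle}, \S3). It gives a tame mouse, constructed from its own $\om_1$-segment, which is $\om_1$- but not $(\om_1+1)$-self-iterable.

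\bigskip
\noindent\emph{Conventions and Notation}
\medskip

Premice and iteration trees are as in \cite{outline}, and \emph{mouse} means $(\om,\om_1,\om_1+1)$-iterable premouse. We write $P|\alpha$ for the segment of $P$ of height $\alpha$, $P||\alpha$ for its passive reduct, and $\pins$ for the proper segment relation. An \emph{$\om$-premouse} is a sound premouse projecting to $\om$.

Definability \emph{over the universe} of a premouse is in the language $\{\in\}$. The same goes for $\OD$, $\OD_x$ and $\HOD_x$ as computed there. A set is $\OD(\RR)$ if it is $\OD_x$ for some real $x$.

We take $\RR={}^\om\om$. A \emph{run} of length $\alpha$ is a sequence $z=\langle z_\xi\rangle_{\xi<\alpha}$ of reals. In round $\xi$ the players produce $z_\xi$ one value at a time, player I choosing the $z_\xi(2k)$ and player II the $z_\xi(2k+1)$. Since $\om\cdot\om_1=\om_1$, a game with $\om_1$ rounds is just a game on $\om$ of length $\om_1$. Strategies are defined at all positions of countable length. For a formula $\psi(v)$ of set theory, $G_\psi$ is the game of length $\om_1$ in which I wins the run $r$ iff $\psi(r)$.

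We code runs of length $\alpha$, and subsets of $\alpha$, as subsets of $\alpha\times\om$ in the obvious way. For such a set $X$, we write $X\rest\beta$ for $X\cap(\beta\times\om)$.

\section{Condensing Strategies}\label{sec:condense}
We need a mouse with two properties. It should contain Neeman's strategies, restricted to its own countable positions. It should also be so small that a player can keep Neeman's game going for exactly $\om_1$ of its rounds. Condensation provides many mice with the first property, and the least one in a suitable chain has the second.

\begin{dfn}\label{dfn:local}
A countable run $z$ is \emph{terminal} if $\lh(z)$ is uncountable in $L[z]$. It is \emph{complete} if it is terminal and none of its proper initial segments is. For a formula $\varphi(v)$, the \emph{local game} $\Ll_\varphi$ is played until a complete run $z$ is reached. Player I wins iff $L[z]\sats\varphi(z)$.
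\end{dfn}

If there is a measurable cardinal, then $L_{\om_1}[z]\elem L[z]$ for countable $z$, so this definition is uniform in $\varphi$. Also, the games end at countable stages:

\begin{lem}\label{lem:ends}
Suppose there is a measurable cardinal, and let $X\sub\om_1\times\om$. Then for club many $\alpha<\om_1$, $\alpha$ is uncountable in $L[X\rest\alpha]$.
\end{lem}
\begin{proof}
Let $\theta$ be a large regular cardinal, let $Y\elem\her_\theta$ be countable with $X\in Y$, and let $\alpha=Y\cap\om_1$. The collapse of $Y$ is iterable by a normal measure. Its iterates have arbitrarily large height, contain $X\rest\alpha$, and have $\alpha$ as their $\om_1$.
\done{Lemma \ref{lem:ends}}\end{proof}

The following is the main theorem of (\cite{nbook}, Chapter 7), with the iterable model it requires supplied by \cite{nwlw}. See also the survey \cite{nicm}.

\begin{fact}[Neeman]\label{fact:neeman}
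Assume $\ZFC$ and that there is a measurable cardinal above a Woodin limit of Woodin cardinals. Then every $\Ll_\varphi$ is determined.
\end{fact}

We also need the condensation theorem.

\begin{fact}[\cite{outline}, 5.1]\label{fact:cond}
Let $K$ be a sound mouse and $\pi:H\to K$ be fully elementary, with $\crit(\pi)=\rho_\om^H$. If $\crit(\pi)$ does not index an extender on $\es^K$, then $H\pins K$.
\end{fact}

\begin{lem}\label{lem:condense}
Let $W\sats\ZFC$ be a mouse with a measurable cardinal. Work in $W$, and let $B\in\her_{\om_2}$. Then there are passive $H,K\pins W$, an elementary $\pi:H\to K$ with countable critical point $\gamma$, a proper class premouse $M$, and a run $a$, such that:
\begin{itemize}
\item[(a)] $B\in\rg(\pi)$, $\pi(\gamma)=\om_1$, and $\rho_\om^H=\gamma$;
\item[(b)] $M$ has universe $L[H]$, $\es^M=\es^H$, and for some $\kappa<\om_1$, we have $M|\kappa\elem M$ and $M|\kappa\pins W$;
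\item[(c)] $\om_1^M=\gamma$ and $\HC^M=\HC^H=\HC\cap\rg(\pi)$;
\item[(d)] $a$ is a complete run of length $\gamma$, and $L[a]=L[H]$.
\end{itemize}
\end{lem}
\begin{proof}
The universe of $W|\om_2$ is $\her_{\om_2}$. So we can fix a passive $K\pins W$ with $B,\om_1\in K$ and $\rho_\om^K=\om_1$. By soundness, there is $p\in K$ such that every element of $K$ is definable over the premouse $K$ from $p$ and countable ordinals. We may assume that $B$ is definable from $p$ alone.

For $\alpha<\om_1$, let $X_\alpha\elem K$ be the set of points definable from parameters in $\alpha\cup\{p\}$. Let $C$ be the club of $\alpha$ such that $X_\alpha\cap\om_1=\alpha$. For $\alpha\in C$, let $\pi_\alpha:H_\alpha\to K$ be the uncollapse of $X_\alpha$. By elementarity,
\[ \alpha=\crit(\pi_\alpha)=\om_1^{H_\alpha}=\rho_\om^{H_\alpha}. \]
Now $K||\alpha=H_\alpha|\alpha$ satisfies ``every set is countable'', so $\alpha$ does not index an extender. By \ref{fact:cond}, $H_\alpha\pins W$.

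Using G\"odel pairing, let $T\sub\om_1$ code the theory of $K$ in parameters from $\om_1\cup\{p\}$. Each $\alpha\in C$ is closed under pairing, and $T\rest\alpha$ codes the theory of $H_\alpha$ in parameters from $\alpha\cup\{\pi_\alpha^{-1}(p)\}$. Therefore $L[T\rest\alpha]=L[H_\alpha]$. By \ref{lem:ends}, we can define
\[ \gamma=\text{the least }\alpha\in C\text{ which is uncountable in }L[H_\alpha]. \]
Let $H=H_\gamma$ and $\pi=\pi_\gamma$. Then (a) holds, and $\gamma=\om_1^{L[H]}$.

Let $S\pins W$ be the least active segment extending $H$, and let $\kappa$ be the critical point of its active extender. The universe of $S$ is contained in $L[H]$. So in $S$, $\gamma$ is $\om_1$ and $H$ has cardinality $\gamma$. As $\kappa$ is inaccessible in $S$, we get $\kappa>\OR^H$. Since $S$ is iterable, it is the sharp of $H$; in particular it is countable. Iterating its active extender out of the universe leaves a premouse $M$ with $S|\kappa\elem M$, and $M$ satisfies (b). Because $M$ is a premouse and $\om_1^M=\gamma$, the set $\HC^M$ is the universe of $M|\gamma=H|\gamma$. This gives (c).

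For (d), note that $C\cap\gamma$ is defined from $(H,\pi^{-1}(p))$ just as $C$ was from $(K,p)$. So $C\cap\gamma\in L[H]$, and it is club in $\gamma$. Working in $L[H]$, choose for each $\beta<\gamma$ a real $a_\beta$ which records whether $\beta\in T$, and also codes a wellorder of $\om$ of length $\min(C\setminus(\beta+1))$. Then $T\rest\alpha\in L[a\rest\alpha]$ for all $\alpha\leq\gamma$. In particular $L[a]=L[H]$, so $a$ is terminal.

Let $0<\alpha<\gamma$. If $\alpha\in C$, then $\alpha$ is countable in $L[T\rest\alpha]$, by the minimality of $\gamma$. If $\alpha\notin C$, then $(\beta,\alpha]\cap C=\emptyset$ for some $\beta<\alpha$, and $a_\beta$ codes an ordinal above $\alpha$. Either way, $\alpha$ is countable in $L[a\rest\alpha]$. So $a$ is complete.
\done{Lemma \ref{lem:condense}}\end{proof}

\begin{rem}\label{rem:class}
If $W$ is a set, we can continue the iteration of $S$ through all the ordinals of $V$. The resulting premouse has universe the true $L[H]$, and $M|\kappa$ is an elementary substructure of it. It is a mouse, since any extender applied to it causes a drop to a segment of $H$.
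\end{rem}

\section{Determinacy and Grounds}\label{sec:det}
Throughout this section, $W\sats\ZFC$ is a mouse with a measurable above a Woodin limit of Woodins, and we work in $W$. Using \ref{fact:neeman}, choose a sequence $\vec\sigma=\langle\sigma_\varphi\rangle_\varphi$ such that $\sigma_\varphi$ is a winning strategy for one of the players in $\Ll_\varphi$. By $\CH$, $\vec\sigma\in\her_{\om_2}$. Fix $H,\pi,\gamma,M,a$ as in \ref{lem:condense}, with $\vec\sigma\in\rg(\pi)$. Since $\pi$ is the identity on $\HC^M$,
\begin{equation}\label{eqn:strat}
\sigma_\varphi\rest\HC^M=\pi^{-1}(\sigma_\varphi)\in M.
\end{equation}
These strategies defeat all plays in $W$, so they are of use in models other than $M$.

\begin{dfn}
A \emph{companion} of $M$ is a model $N=L[b]$, for some run $b$ of length $\gamma$, such that $M\sub N$ and $\RR^N=\RR^M$.
\end{dfn}

The universe of $M$ is itself a companion. Every companion $N$ has $\HC^N=\HC^M$ and $\om_1^N=\gamma$.

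\begin{lem}\label{lem:transfer}
For each formula $\psi(v)$ there is a player $J$ such that every companion of $M$ satisfies ``$J$ has a winning strategy in $G_\psi$''. In particular, all companions of $M$ are elementarily equivalent.
\end{lem}
\begin{proof}
For $x\in\RR$, define $x^*$ by $x^*(2k)=x(4k)$ and $x^*(2k+1)=x(4k+1)$. Call the values $x(4k+2)$ the \emph{spare moves} of I, and the values $x(4k+3)$ those of II. For a run $z$, let $z^*=\langle z_\xi^*\rangle_\xi$. Let $\varphi(z)$ be the formula $\psi(z^*)$, and let $J$ be the player for whom $\sigma_\varphi$ wins $\Ll_\varphi$.

Let $N=L[b]$ be a companion, and let $c_\xi=a_\xi\oplus b_\xi$ for $\xi<\gamma$. In $N$, define a strategy $\tau$ for $J$ as follows. As a run $r$ is played, $J$ maintains an auxiliary run $z$ such that:
\begin{itemize}
\item $z^*=r$;
\item the opponent's spare moves in round $\xi$ enumerate $c_\xi$;
\item all of $J$'s moves in $z$ are given by $\sigma_\varphi$.
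\end{itemize}
Each position in this construction belongs to $\HC^N=\HC^M$. So by (\ref{eqn:strat}), $N$ can carry it out.

Let $r\in N$ be a run of length $\gamma$ via $\tau$, and let $z\in N$ be its auxiliary run. For every $\alpha\leq\gamma$, both $a\rest\alpha$ and $b\rest\alpha$ are in $L[z\rest\alpha]$. As $a$ is complete, no proper initial segment of $z$ is terminal. Also $L[z]=N$, so $z$ is terminal. Thus $z$ is a complete run of $\Ll_\varphi$ via $\sigma_\varphi$, and
\[ J=\mathrm{I}\iff L[z]\sats\varphi(z)\iff N\sats\psi(r). \]
So $\tau$ is winning in $N$.

If $\psi$ is a sentence, then I wins $G_\psi$ in $N$ exactly when $N\sats\psi$. This gives the last statement.
\done{Lemma \ref{lem:transfer}}\end{proof}

\begin{thm}\label{thm:main}
Let $W\sats\ZFC$ be a mouse with a measurable cardinal above a Woodin limit of Woodin cardinals. Then some proper segment of $W$ satisfies $\ZFC$ and the following.
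\begin{itemize}
\item[(a)] Every game on $\om$ of length $\om_1$ with $\OD(\RR)$ payoff is determined.
\item[(b)] $\RR\cap\OD_x$ is countable for every real $x$, and no wellorder of $\RR$ is $\OD(\RR)$.
\item[(c)] The universe is a generic extension of an inner model by $\Add(\om_1,1)$.
\item[(d)] $\es\rest\om_1$ is not ordinal definable from any countable sequence of ordinals.
\end{itemize}
This segment is an elementary substructure of a proper class mouse.
\end{thm}
\begin{proof}
By \ref{lem:condense}(b) and \ref{rem:class}, it is enough to verify (a)--(d) in $M$.

Work in $M$, and suppose (a) fails. Call a real $x$ \emph{bad} if some $\OD_x$ payoff set is undetermined. In that case let $X_x$ be the first one in the canonical wellorder of $\OD_x$. Consider the game of length $\om_1$ in which I wins the run $r$ iff his moves in round $0$ form a bad real $x$, and $\langle r_{1+\xi}\rangle_{\xi<\om_1}\in X_x$. This game is definable without parameters, so it is determined by \ref{lem:transfer}. A winning strategy for I, played against zeros in round $0$, produces a bad $x$ and then wins $X_x$ for I. A winning strategy for II, played against any bad $x$, goes on to win $X_x$ for II. Both are impossible.

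By (a), $\HOD(\RR)^M\sats\AD$. So this model has no uncountable wellorderable set of reals, which gives (b).

Now return to $W$. There $\pow(\gamma)\cap M$ is countable, so there is an $M$-generic $g:\gamma\to2$ for $\Add(\om_1,1)^M$. The forcing adds no reals, so $M[g]=L[a,g]$ is a companion. It satisfies the sentence
\begin{quote}
there are $A\sub\om_1$ and $h$ such that $\RR\sub L[A]$, $h$ is $L[A]$-generic for $\Add(\om_1,1)$, and $V=L[A][h]$.
\end{quote}
By \ref{lem:transfer}, $M$ satisfies it too. This proves (c).

Finally, every countable sequence of ordinals in $M[g]$ is in $M$. By the homogeneity of the forcing, $g$ is not ordinal definable in $M[g]$ from any such sequence. So $M[g]$, and therefore $M$, satisfies ``some set is not ordinal definable from any countable sequence of ordinals''. But by \ref{fact:param}, every set in $M$ is ordinal definable there from $\es\rest\om_1$. This proves (d).
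\done{Theorem \ref{thm:main}}\end{proof}

\section{HOD and the Extender Sequence}\label{sec:hod}
We next measure how far $M$ is from its $\HOD$. The first proof lifts two classical arguments by one cardinal: Martin's cone theorem, and H.~Friedman's coding game (see \cite{kanamori}, \S28).

\begin{thm}\label{thm:hod}
Let $M\sats\ZFC$ be a mouse satisfying \ref{thm:main}(a). Then in $M$, for each real $x$, $\om_1$ and $\om_2$ are measurable in $\HOD_x$, and $\om_3$ is inaccessible in $\HOD_x$. Hence $M$ is not a $\lambda$-cc extension of $\HOD_x^M$ for any $\lambda<\om_3^M$.
\end{thm}
\begin{proof}
Work in $M$, where $\mathsf{GCH}$ holds. Since $\HOD(\RR)\sats\AD$, Solovay's theorem shows that the club filter on $\om_1$ restricts to a measure in $\HOD_x$.

For a run $r$ of length $\om_1$, let $A(r)$ be the smallest transitive model of $\mathsf{ZF}^-$ having $r$ as an element, and let $o(r)<\om_2$ be its height. For $y\in\her_{\om_2}$, let
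\[ S_y=\{o(r)\mid y\in A(r)\}. \]
Each $S_y$ is nonempty. If $y=\{y_i\mid i<\om_1\}$, then $S_y\sub\bigcap_iS_{y_i}$. If $\beta<\om_2$, then $S_\beta\cap\beta=\emptyset$. So these sets generate an ordinal definable, nonprincipal, $\om_2$-complete filter on $\om_2$.

Let $S\sub\om_2$ be $\OD_x$, and let $\sigma$ be a winning strategy in the game with payoff $\{r\mid o(r)\in S\}$. Then $\sigma\in\her_{\om_2}$. Suppose $\sigma\in A(s)$, and let $r$ be the run via $\sigma$ in which the opponent plays $s$. Then $r\in A(s)$ and $s\in A(r)$, so $o(r)=o(s)$. Thus $S_\sigma$ is contained in $S$ or disjoint from $S$. So the filter restricts to a measure in $\HOD_x$.

For $\om_3$, suppose that $\lambda<\om_3$ is least such that $\pow(\lambda)\cap\HOD_x$ has cardinality greater than $\aleph_2$. Then $\lambda$ is a limit ordinal, and
\[ D=\{(\beta,T)\mid\beta<\lambda\ \&\ T\in\pow(\beta)\cap\HOD_x\} \]
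has cardinality at most $\aleph_2$. For $u\in{}^{\om_1}\RR$, let $f_u$ be the first $\OD_{x,u}$ surjection from ${}^{\om_1}\RR$ onto $D$, if there is one. Otherwise let $f_u$ have constant value $(0,\emptyset)$. By \ref{fact:param}, some $f_u$ is surjective. So $f(u\oplus v)=f_u(v)$ defines an $\OD_x$ surjection $f:{}^{\om_1}\RR\to D$.

Given $S\in\pow(\lambda)\cap\HOD_x$, consider the following game. The moves of I code, via $f$, a pair $(\beta,T)$, and those of II code a pair $(\beta',T')$. Player II wins iff
\[ T\neq S\cap\beta,\quad\text{or}\quad\beta'>\beta\ \text{ and }\ T'=S\cap\beta'. \]
This game is $\OD_x$, so determined. Suppose $\sigma$ wins for I. Then every pair it produces has $T=S\cap\beta$. These $\beta$ are cofinal in $\lambda$, since II can play any pair $(\beta',S\cap\beta')$. So $\sigma$ determines $S$. Suppose instead that $\tau$ wins for II, both for $S$ and for some $S'\neq S$. Let $\beta=\min(S\triangle S')$, and let I play $(\beta,S\cap\beta)$. The reply has $\beta'>\beta$ and $S\cap\beta'=T'=S'\cap\beta'$, which is absurd. So each strategy wins for at most one $S$. There are only $\aleph_2$ strategies, contradicting the choice of $\lambda$.

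Thus $\om_3$ is inaccessible in $\HOD_x$. In particular, cofinally many $\HOD_x$-cardinals below $\om_3$ are collapsed in $M$, which gives the last statement.
\done{Theorem \ref{thm:hod}}\end{proof}

The next theorem uses our freedom in choosing the set $B$ of \ref{lem:condense}. Neeman's strategies bound the definable ordinals below $\om_2^M$, by an argument in the style of the Kunen--Martin theorem. We put an extender above the bound.

\begin{thm}\label{thm:tail}
The mouse $M$ of \ref{thm:main} can be chosen so that
\[ I=\{\alpha>\om_1^M\mid\alpha\text{ indexes an extender on }\es^M\} \]
is not definable over the universe of $M$ from any real.
\end{thm}
\begin{proof}\setcounter{clm}{0}
Work in $W$, with $\vec\sigma$ as in \S\ref{sec:det}. Write $\langle\cdot,\cdot\rangle$ for G\"odel pairing. For a run $z$, define
\[ \alpha\mathrel{R_z}\alpha'\iff\langle\alpha,\alpha'\rangle<\lh(z)\ \ \&\ \ z_{\langle\alpha,\alpha'\rangle}(0)=1. \]
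This relation is controlled by player I. It grows as $z$ is extended, and $R_z=R_{z^*}$.

Let $D_\varphi$ be the set of countable runs via $\sigma_\varphi$ which have no terminal proper initial segment. This set is closed under unions of increasing $\om$-sequences. By \ref{lem:ends}, each of its members extends to a complete run via $\sigma_\varphi$. On $D_\varphi\times\om_1$, put
\[ (z,\alpha)<_\varphi(y,\alpha')\iff y\sub z\ \ \&\ \ \alpha\mathrel{R_z}\alpha'. \]
Whenever $<_\varphi$ is wellfounded, let $\rho_\varphi$ be its rank function. By $\CH$, $\rho_\varphi\in\her_{\om_2}$. Since $W$ has a measurable, extenders are indexed cofinally below $\om_2$. Let $\eta\in(\om_1,\om_2)$ be such an index, above the ranges of all the $\rho_\varphi$. Apply \ref{lem:condense} to $B=(\vec\sigma,\vec\rho,\eta)$, and let $\pi(\bar\eta)=\eta$. The results of \S\ref{sec:det} hold for this $M$.

\begin{clm}\label{clm:bound}
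If $\beta<\om_2^M$ is definable over the universe of $M$ without parameters, then $\beta<\bar\eta$.
\end{clm}
\begin{proof}
Using the definition of $\beta$, let $\psi(r)$ say ``$R_r$ is wellfounded and has a point of rank at least $\beta$''. In $M$, player I wins $G_\psi$ by playing a fixed such relation. Let $\varphi(z)$ be $\psi(z^*)$. By the proof of \ref{lem:transfer}, $\sigma_\varphi$ is a strategy for I, and there is a complete run $z\in M$ via $\sigma_\varphi$, of length $\gamma$, such that $R_z$ has a point of rank at least $\beta$.

Every complete run $y$ via $\sigma_\varphi$ has $R_y$ wellfounded, so the same holds for every $y\in D_\varphi$. A descending sequence in $<_\varphi$ would give a counterexample to this, by taking the union of its runs. So $\rho_\varphi$ is defined. Its preimage $\bar\rho$ is an order preserving map from $<_\varphi\rest\HC^M$ into $\bar\eta$. For $\alpha<\gamma$, let
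\[ h(\alpha)=\min_{\xi<\gamma}\bar\rho(z\rest\xi,\alpha). \]
Suppose $\alpha\mathrel{R_z}\alpha'$, and let $\xi$ attain the minimum for $\alpha'$. For all large enough $\xi'<\gamma$ we have $(z\rest\xi',\alpha)<_\varphi(z\rest\xi,\alpha')$. Hence $h(\alpha)<h(\alpha')$. So every point of $R_z$ has rank below $\bar\eta$.
\done{Claim \ref{clm:bound}}\end{proof}

Fix a formula $\chi$. In $M$, consider the supremum of the ordinals below $\om_2$ which $\chi$ defines from some real. It is below $\om_2$ by $\CH$, and it is definable without parameters. So by the claim, every ordinal below $\om_2^M$ which is definable from a real is below $\bar\eta$. But $\bar\eta\in I$, so
\[ \bar\eta\leq\sup I\leq\OR^H<\om_2^M. \]
Therefore $\sup I$ is not definable from a real.
\done{Theorem \ref{thm:tail}}\end{proof}

\section{Mice with Woodin Cardinals}\label{sec:woodins}
We now replace $L[z]$ with $M_n(z)$. The resulting games are covered by Woodin's extension of Neeman's theorem. We quote it from \cite{woodin}, where it appears without proof; it is used only in this section. It is formulated there for moves in $\{0,1\}$, but a move in $\om$ can be simulated by $\om$ such moves.

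\begin{fact}[Neeman, Woodin; \cite{woodin}, 2.2]\label{fact:clopen}
Suppose there is a proper class of Woodin limits of Woodin cardinals. Let $Y,Z$ be disjoint sets of countable runs, universally Baire in the codes, such that every run of length $\om_1$ has an initial segment in $Y\cup Z$. Then the game in which I wins iff the first such segment is in $Y$ is determined.
\end{fact}

We use the following standard properties of $M_n$. Part (b) comes from the fully backgrounded construction over $Y$ inside $M_n(X)$, and (c) from translating a mouse across a small forcing. For background see \cite{fsit}, \cite{projwell}, \cite{outline} and \cite{sile}.

\begin{fact}\label{fact:Mn}
Suppose there is a proper class of Woodin cardinals. Let $n\leq\om$, let $\alpha$ be infinite, and let $X,Y\sub\alpha\times\om$. Then $M_n^\#(X)$ exists and is fully iterable. (We include $\alpha$ in the base of the mouse.) Moreover:
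\begin{itemize}
\item[(a)] The operator $M_n^\#$, restricted to $\HC$, is universally Baire in the codes. If $j:P\to M_n^\#(X)$ is elementary and $j(\bar X)=X$, then $P=M_n^\#(\bar X)$.
\item[(b)] If $Y\in M_n(X)$, then $\pow(\alpha)\cap M_n(Y)\sub M_n(X)$.
\item[(c)] Let $g$ be $M_n(X)$-generic for a possibly trivial forcing in $L[X]$, with domain contained in $\alpha$. If $L[Y]=L[X][g]$, then $M_n(Y)$ and $M_n(X)[g]$ have the same universe.
\end{itemize}
\end{fact}

The next lemma is folklore. For its proof we use the argument of Woodin given in (\cite{mim}, \S2).

\begin{lem}\label{lem:invariant}
In the situation of \ref{fact:Mn}, suppose that $Y\in M_n(X)$, $X\in M_n(Y)$, and $M_n(X)$ satisfies $\CH$ + ``$\alpha=\om_1$''. Then $M_n(X)$ and $M_n(Y)$ have the same universe.
\end{lem}
\begin{proof}
By \ref{fact:Mn}(b), the two models have the same $\her_{\om_2}$. Call it $h$, and let $\theta$ be its height. Let $N$ be either model. In $N$, let $e$ be the set of collapses of countable elementary substructures of those segments of $N$ which project to the base. By $\CH$, $e\in h$.

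Suppose $P\in h$ is a sound premouse over the base of $N$, projecting to the base, all of whose countable elementary substructures in $N$ collapse to members of $e$. Choose $P'\pins N$ projecting to the base, with $P\in P'$. A countable hull of the pair, formed in $N$, gives $\bar P,\bar P'\in e$. These are sound mice over a common base, and project to it. So by comparison $\bar P\pins\bar P'$, and hence $P\pins P'$.

It follows that $N|\theta$ is definable over $h$ from parameters. So both $M_n^\#(X)$ and $M_n^\#(Y)$ can be reorganized as mice over the pair $(M_n(X)|\theta,M_n(Y)|\theta)$. Each is then $M_n^\#$ of that pair.
\done{Lemma \ref{lem:invariant}}\end{proof}

\begin{thm}\label{thm:woodins}
Let $W\sats\ZFC$ be a mouse with a proper class of Woodin limits of Woodin cardinals, and let $n\leq\om$. Then some proper segment of $W$ has exactly $n$ Woodin cardinals and satisfies the conclusions of \ref{thm:main}, and hence those of \ref{thm:hod}.
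\end{thm}
\begin{proof}\setcounter{clm}{0}
Work in $W$. Redefine \emph{terminal}, \emph{complete} and $\Ll_\varphi$, using $M_n(z)$ in place of $L[z]$. If $X\sub\om_1\times\om$, then by taking countable hulls of $M_n^\#(X)$, we see that club many $\alpha$ are uncountable in $M_n(X\rest\alpha)$. So the new games end at countable stages. They are determined by \ref{fact:clopen} and \ref{fact:Mn}(a). Fix a sequence $\vec\sigma$ of winning strategies.

Define $K$, $C$, $H_\alpha$ and $T$ as in the proof of \ref{lem:condense}, with $B=\vec\sigma$. Let $\gamma$ be the least $\alpha\in C$ which is uncountable in $M_n(T\rest\alpha)$. Let $H=H_\gamma$ and $M=M_n(H)$. Since $L[H]=L[T\rest\gamma]$, $M$ has the same universe as $M_n(T\rest\gamma)$.

\begin{clm}\label{clm:segment}
$M_n^\#(H)$, viewed as an ordinary premouse extending $H$, is a segment of $W$.
\end{clm}
\begin{proof}
Let $Q\pins W$ be least such that $H\pins Q$ and $\rho_\om^Q=\om$. If $H\pins Q'\ins Q$, then in $Q'$, $\gamma=\om_1$ and $H$ has cardinality $\gamma$. So every extender of $Q$ indexed above $H$ has its critical point above $H$. Thus $Q$ can be viewed as a sound mouse over $H$, projecting to $H$. The same is true of $M_n^\#(H)$. The latter is iterable in $V$, because it is reached by a fully backgrounded construction in the mouse $W$. Comparing in $V$, one of the two is a segment of the other. If $Q\pins M_n^\#(H)$, then $\gamma$ is countable in $M$, which is false. So $M_n^\#(H)\ins Q$.
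\done{Claim \ref{clm:segment}}\end{proof}

So $M$ is an ordinary premouse, with exactly $n$ Woodins. If $\kappa$ is the critical point of the active extender of $M_n^\#(H)$, then $M|\kappa\elem M$ and $M|\kappa\pins W$. Iterating that extender through the ordinals of $V$ gives the required proper class mouse. As before, $\om_1^M=\gamma$ and $\HC^M=\HC^H$, so (\ref{eqn:strat}) holds.

Define $a\in L[H]$ exactly as in \ref{lem:condense}. Then $M_n(a)$ has the same universe as $M$, so $a$ is terminal. If $\alpha\in C\cap\gamma$, then $\alpha$ is countable in $M_n(T\rest\alpha)$, and so in $M_n(a\rest\alpha)$ by \ref{fact:Mn}(b). Every other $\alpha<\gamma$ is countable in $L[a\rest\alpha]$. So $a$ is complete.

A companion is now the universe $N$ of some $M_n(b)$, with $\lh(b)=\gamma$, $M\sub N$ and $\RR^N=\RR^M$. The proof of \ref{lem:transfer} needs two facts about the auxiliary run $z\in N$. First, no proper initial segment of $z$ is terminal. This follows from \ref{fact:Mn}(b), since $a\rest\alpha\in L[z\rest\alpha]$. Second, $M_n(z)$ has universe $N$. This follows from \ref{lem:invariant}, since $z\in N$, $b\in L[z]$, and $N\sats\CH$. So \ref{lem:transfer} holds.

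Finally, if $g\in W$ is $M$-generic for $\Add(\om_1,1)^M$, then $M[g]$ is a companion, by \ref{fact:Mn}(c). The assertion \ref{thm:main}(c) is first order, by the uniform definability of grounds (see \cite{reitz}). With this in place of the displayed sentence, the proof of \ref{thm:main} applies unchanged.
\done{Theorem \ref{thm:woodins}}\end{proof}

\section{Below a Woodin Limit of Woodins}\label{sec:below}
If a mouse $M\sats\ZFC$ believes that $M|\om_1^M$ is $(\om_1+1)$-iterable, then it satisfies $V=\HOD$ \cite{vhodx}. Here we weaken this hypothesis to one which is preserved by the construction of \S\ref{sec:condense}. The conclusion survives unless there is an inner model with a Woodin limit of Woodins. The proof uses familiar facts about comparisons of length $\om_1$. The same large cardinal appears as a boundary in the analysis of $\HOD$ in \cite{odle}.

\begin{dfn}
An $\om$-premouse $P$ is \emph{almost iterable} if it has a strategy $\Sigma$ for countable normal trees with the following property: every tree via $\Sigma$ of length $\om_1$ which is definable from parameters over $(\HC,\in,\Sigma)$ has a cofinal branch. A premouse $M\sats\ZFC$ is \emph{almost self-iterable} if every $\om$-premouse $P\pins M$ is almost iterable in $M$.
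\end{dfn}

Let $Q$ be a premouse of height $\delta$ with no largest cardinal. A \emph{counterexample} for $Q$ is a set $A\sub\delta$, amenable to $Q$, such that no $\kappa<\delta$ is $A$-reflecting in $\delta$ via extenders in $Q$. So a limit cardinal $\delta$ of a premouse $P$ is Woodin in $P$ iff $P$ contains no counterexample for $P|\delta$.

\begin{fact}\label{fact:zipper}
Let $\Vv$ be a normal tree of limit length, and let $A$ be a counterexample for $M(\Vv)$. Then there is at most one cofinal branch $b$ with $\delta(\Vv),A\in\wfp(M^\Vv_b)$. If there is one, it belongs to every transitive model of a sufficient fragment of $\ZFC$ which contains $\Vv$ and $A$.
\end{fact}

The first statement is the Martin--Steel uniqueness theorem (\cite{outline}, 6.10). The second follows from it by $\Sigma^1_1$ absoluteness and the homogeneity of the collapse.

\begin{thm}\label{thm:dich}
Let $M\sats\ZFC$ be an almost self-iterable mouse. Then either $\es^M$ is definable over the universe of $M$ without parameters, or $\om_1^M$ is a Woodin limit of Woodin cardinals in an inner model of $M$.
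\end{thm}
\begin{proof}\setcounter{clm}{0}
Work in $M$. If every $\om_1$-iterable $\om$-premouse is a segment of $M$, then $M|\om_1$ is the stack of them, and \ref{fact:param} gives the first alternative. So let $R$ be one which is not a segment of $M$. Let $P\pins M$ be an $\om$-premouse with $R\in P$, and let $\Sigma$ witness that $P$ is almost iterable.

Compare $P$ with $R$, using $\Sigma$ on the $P$ side. Neither is a segment of the other, so the comparison does not end at a countable stage. It therefore produces padded trees $\Tt$ on $P$ and $\Uu$ on $R$, of length $\om_1$. By the proof that comparison terminates (\cite{outline}, \S3), they do not both have cofinal branches.

Let $\lambda_\alpha$ be the index of the least disagreement at stage $\alpha$, and let $Q$ be the union of the premice $M^\Tt_\alpha||\lambda_\alpha$. Then $Q$ has height $\om_1$, and each $\lambda_\alpha$ is a cardinal of $Q$. For limit $\alpha$, let $\delta_\alpha=\sup_{\beta<\alpha}\lambda_\beta$. A limit of cardinals does not index an extender, so $\delta_\alpha<\lambda_\alpha$. Hence
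\begin{equation}\label{eqn:agree}
\pow(\delta_\alpha)\cap Q\ \sub\ Q|\lambda_\alpha=M^\Tt_\alpha||\lambda_\alpha=M^\Uu_\alpha||\lambda_\alpha.
\end{equation}

\begin{clm}\label{clm:top} There is no counterexample for $Q$.\end{clm}
\begin{proof}
Suppose $A$ is one. Let $j:N\to\her_\theta$ be elementary, where $\theta$ is large, $N$ is countable and transitive, and $A,\Tt,\Uu\in\rg(j)$. Let $\delta=\crit(j)$. Then $\delta=\delta_\delta$, and $A\cap\delta\in N\cap Q$ is a counterexample for $Q|\delta$. By (\ref{eqn:agree}), it belongs to both $M^\Tt_\delta$ and $M^\Uu_\delta$. By \ref{fact:zipper}, $N$ has cofinal branches of both $\Tt\rest\delta$ and $\Uu\rest\delta$. Applying $j$ gives cofinal branches of $\Tt$ and $\Uu$, a contradiction.
\done{Claim \ref{clm:top}}\end{proof}

\begin{clm}\label{clm:many} $Q$ has cofinally many Woodin cardinals.\end{clm}
\begin{proof}
Suppose it has none above $\delta_{\alpha_0}$. For limit $\alpha>\alpha_0$, let $A_\alpha$ be the first counterexample for $Q|\delta_\alpha$ in the order of construction of $M^\Tt_\alpha$. By (\ref{eqn:agree}), $A_\alpha$ exists and belongs to $M^\Uu_\alpha$. If $\Uu$ uses extenders cofinally below $\alpha$, then $A_\alpha$ identifies $[0,\alpha)_\Uu$, by \ref{fact:zipper}. Otherwise this branch is determined by the padding. So after stage $\alpha_0$, the comparison can be computed without the strategy for $R$. Thus $\Tt$ is definable from parameters over $(\HC,\in,\Sigma)$, and has a cofinal branch $b$.

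As $b$ has cofinality $\om_1$, it is wellfounded. The usual reflection argument gives $\delta\in b$ such that $\delta=\delta_\delta>\delta_{\alpha_0}$, the map $i=i^\Tt_{\delta,b}$ is defined, $\crit(i)=\delta$, and $i(\delta)=\om_1$. Since $M^\Tt_b|\om_1=Q$, the set $i(A_\delta)$ is a counterexample for $Q$. This contradicts Claim \ref{clm:top}.
\done{Claim \ref{clm:many}}\end{proof}

By taking a countable hull, any bounded subset of $\om_1$ in $L[Q]$ belongs to $L_\beta[Q|\delta]$ for some $\beta,\delta<\om_1$, and hence to $Q$. So the Woodins of $Q$ remain Woodin in $L[Q]$, and every subset of $\om_1$ in $L[Q]$ is amenable to $Q$. By the two claims, $\om_1$ is a Woodin limit of Woodins in $L[Q]$.
\done{Theorem \ref{thm:dich}}\end{proof}

\begin{rem}
Suppose the mouse $W$ of \ref{lem:condense} also satisfies ``$W|\om_1$ is $(\om,\om_1+1)$-iterable''. Include in $B$ the restrictions to $\HC$ of the strategies for the $\om$-premice $P\pins W$. Include also the satisfaction relations of the corresponding structures $(\HC,\in,\Sigma)$, and branches for the $\aleph_1$ many definable trees. Then $M$ is almost self-iterable, by the elementarity of $\pi$ and \ref{lem:condense}(c). So for such $W$, the construction yields $V=\HOD$ if $W$ has no inner model with a Woodin limit of Woodins. It yields an almost self-iterable counterexample to $V=\HOD_x$ if $W$ has a measurable above such a cardinal and $B$ includes $\vec\sigma$.
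\end{rem}

We do not know whether self-iterability can be dropped from \ref{thm:dich} at the cost of a real parameter.

\begin{ques}
Let $M\sats\ZFC$ be a mouse, no segment of which has a Woodin limit of Woodins. Does $M$ satisfy $V=\HOD_x$ for some real $x$?
\end{ques}

Woodin showed, assuming $\Delta^1_2$ determinacy, that $\om_2^{L[x]}$ is Woodin in $\HOD^{L[x]}$ for a cone of reals $x$ (see \cite{kw}). Theorem \ref{thm:hod} suggests the analogue one cardinal higher.

\begin{ques}
For $M$ as in \S\ref{sec:det}, is $\om_3^M$ Woodin in $\HOD^M$?
\end{ques}

\end{document}
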